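# The reach of spurion protection for RG-stable parameter relations in the N-Higgs-doublet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-Higgs-doublet model (2HDM), the relation $m_{11}^2+m_{22}^2=0$ and two accompanying quartic relations are stable under the renormalization group (RG) to all orders. This was recently explained by an $SU(2)$ spurion selection rule that does not extend to more doublets. We treat an arbitrary number $N$ of doublets and give a necessary and sufficient condition for linear parameter relations to be stable to all orders in every mass-independent scheme. Tracelessness of the mass matrix is stable precisely on a union of surfaces, each with at most $7N^2/4$ quartic couplings. The bound is attained only when $N$ is a power of two, by a unique surface that reduces to the known one at $N=2$. For odd $N$ the maximum is $(N^2+1)/2$. For $N\ge3$, none of these surfaces arises from GOOFy transformations. Finally, we show that all-orders stability is decided at a finite loop order, and that this order grows at least exponentially with $N$. With $6k+8$ doublets we construct relations that are exactly preserved through $2^{k+1}-2$ loops and are nevertheless violated in every scheme.

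## 1. Introduction

When a relation among couplings survives renormalization, one usually looks for a symmetry behind it [1]. The 2HDM has tested this expectation. Ref. [2] found that the conditions

$$m_{11}^2+m_{22}^2=0,\qquad \lambda_1=\lambda_2,\qquad \lambda_6=-\lambda_7 \tag{1.1}$$

are RG-stable in the scalar-gauge sector, although no Higgs-family or generalized-CP symmetry of the potential produces them. Its argument used the basis-covariant form of the beta functions [3].

These relations have been interpreted through GOOFy transformations, which act independently on the fields and their conjugates [2,4]. They have also been studied through complexification [5], outer automorphisms [6] and scaling spurions [7]. Chacko and Mukherjee [8] proved stability to all orders in any mass-independent scheme by showing that no symmetric power of the $SU(2)$ quintet contains a triplet.

Less is known for more doublets. Ref. [9] showed that the direct generalization of Eq. (1.1) fails at one loop for three doublets, and traced this to the symmetric tensor $d_{abc}$, which vanishes only for $SU(2)$. It also classified the quadratic terms compatible with GOOFy transformations. Ref. [10] constructed a three-doublet example and checked its mass relations through two loops. The arguments in these works give sufficient conditions for stability. They do not determine all stable relations, or how many loops must be checked to establish one.

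In this paper we address both questions for every $N$. We first give a criterion for scheme-independent stability in terms of the symmetry of the dimensionless couplings. Its sufficiency is the familiar argument for soft symmetry breaking [11], and we prove its necessity. We then apply it to the analogue of Eq. (1.1), in which the mass matrix is traceless and otherwise arbitrary. The condition that emerges is a form of the trace condition known in critical phenomena [12]. We obtain a sharp bound on the number of quartic couplings that it allows, and find that Eq. (1.1) is the first member of an infinite family saturating the bound.

Our last result concerns finite-order checks. Beem [13] has shown that spaces of quartic couplings can be preserved at low loop order without symmetry. We show that such closure can persist for a number of loops exponential in $N$, and then fail with a scheme-independent coefficient. The construction uses the doubling charges of clockwork models [14], which also underlie the degree bounds of Derksen and Makam [15]. The comparison of a twisted and an untwisted copy of one structure is an idea of Cai, Fürer and Immerman [16].

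Section 2 sets up the spurions, and Section 3 revisits two doublets. Section 4 proves the criterion. Section 5 finds the largest surfaces, and Section 6 constructs the surfaces that fail late. We conclude in Section 7. Two appendices contain the invariant theory and character theory.

## 2. The N-doublet spurions

### 2.1 Higgs-family and CP transformations

Consider $N\ge2$ doublets $H_i$ of equal hypercharge, with bilinears $K_{ij}=H_j^\dagger H_i$. The renormalizable potential is

$$V=\operatorname{Tr}(MK)+V_4(K). \tag{2.1}$$

The squared-mass matrix $M$ lies in the real space $\mathfrak h$ of Hermitian $N\times N$ matrices, whose traceless subspace we call $\mathfrak h_0$. The bilinears obey no polynomial identity below the cubic one, $\operatorname{rank}K\le2$. The quartic couplings $\lambda$ therefore fill

$$\mathcal Q=\operatorname{Sym}^2\mathfrak h,\qquad \dim\mathcal Q=\tfrac12N^2(N^2+1). \tag{2.2}$$

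The spurion group $F$ consists of the unitary and antiunitary maps of $\mathbb C^N$. These are the Higgs-family transformations $K\to XKX^\dagger$ and the generalized-CP transformations $K\to XK^TX^\dagger$, with $X\in U(N)$. All subgroups of $F$ are taken to be closed and to contain the overall phases.

We write $\mathcal Q^G$ for the quartics invariant under a subgroup $G$, and $G_\lambda$ for the subgroup that fixes $\lambda$. The mass matrix need not respect $G_\lambda$.

### 2.2 Beta functions and schemes

In a mass-independent scheme the flow has the form

$$\frac{d\lambda}{dt}=\sum_{\ell\ge1}\beta^{(\ell)},\qquad \frac{dM}{dt}=\sum_{\ell\ge1}\gamma^{(\ell)}[M]. \tag{2.3}$$

Here $\beta^{(\ell)}$ and the linear map $\gamma^{(\ell)}$ are $F$-covariant homogeneous polynomials in $(\lambda,g^2,g'^2)$, of degrees $\ell+1$ and $\ell$. The hypercharge coupling obeys $dg'^2/dt=b\,g'^4+\dots$ with $b>0$.

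By a *scheme* we mean $\overline{\rm MS}$, or any scheme obtained from it by an $F$-covariant power-series redefinition of the couplings that is the identity at lowest order and is linear in $M$.

### 2.3 Surfaces

A *surface* is a product $\mathcal S=\mathcal W\times\mathcal U$ of linear subspaces $\mathcal W\subset\mathcal Q$ and $\mathcal U\subset\mathfrak h$, with the gauge couplings left free. It is *closed through $L$ loops* if

$$\beta^{(\ell)}\in\mathcal W,\qquad \gamma^{(\ell)}[M]\in\mathcal U\qquad\text{on }\mathcal S,\ \text{for all }\ell\le L. \tag{2.4}$$

We call it *protected* if it is closed to all orders in every scheme. This is the property proved for Eq. (1.1) in Ref. [8].

## 3. Warm-up: two doublets

For $N=2$ we have $\mathfrak h=\mathbf 1\oplus\mathbf 3$. The transformation CP2, with $X=i\sigma_2$, fixes the singlet and reverses the triplet. As observed in Ref. [2], the quartic conditions in Eq. (1.1) are those of CP2. The surface is thus $\mathcal Q^{\rm CP2}\times\mathfrak h_0$, and it has seven quartic couplings.

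On this surface, covariance makes each $\beta^{(\ell)}$ invariant under CP2. It also makes each $\gamma^{(\ell)}$ commute with CP2, so that $\gamma^{(\ell)}$ cannot map the odd triplet to the even singlet. This proves closure.

The argument uses only the symmetry of the dimensionless couplings. Unlike the absence of triplets in $\operatorname{Sym}^n\mathbf 5$, it can be formulated for any $N$, and we now show that it is the only mechanism of protection.

## 4. All-orders closure

### 4.1 The criterion

**Criterion.** *For a surface $\mathcal S=\mathcal W\times\mathcal U$, the following are equivalent.*

*(a) $\mathcal S$ is protected.*

*(b) For every $\lambda\in\mathcal W$, one has $\mathcal Q^{G_\lambda}\subset\mathcal W$, and $\mathcal U$ is preserved by every linear map of $\mathfrak h$ that commutes with $G_\lambda$.*

*(c) In every scheme, $\mathcal S$ is closed through $L_N=3N^4\,64^{N^2}$ loops.*

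By covariance, $\beta^{(\ell)}$ is fixed by $G_\lambda$ and $\gamma^{(\ell)}$ commutes with it. Hence (b) implies (a), which clearly implies (c).

Now assume (c). Let $C(\lambda)\in\mathcal Q$ be any homogeneous covariant of degree $d\le L_N-3$, and pass from $\overline{\rm MS}$ to the scheme

$$\lambda'=\lambda+g'^{2p}C(\lambda),\qquad p=2\text{ or }3. \tag{4.1}$$

The beta function first changes at $d+p$ loops, by

$$g'^{2p}\left[\,p\,b\,g'^2\,C+\beta^{(1)}\!\cdot\partial_\lambda C-C\cdot\partial_\lambda\beta^{(1)}\right]. \tag{4.2}$$

The surface is closed at this order in both schemes, so the bracket lies in $\mathcal W$ whenever $\lambda\in\mathcal W$ and $g'\neq0$. The brackets for $p=3$ and $p=2$ differ by $b\,g'^2C$. Therefore $C(\lambda)\in\mathcal W$.

Next let $B(\lambda)\in\operatorname{End}\mathfrak h$ be a homogeneous covariant of degree $d\le L_N-3$, and set $M'=M+g'^{2p}B[M]$ with $p=1$ or $2$. The map $\gamma$ first changes at $d+p+1$ loops, by

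$$g'^{2p}\left(\,p\,b\,g'^2\,B+\beta^{(1)}\!\cdot\partial_\lambda B+[B,\gamma^{(1)}]\,\right). \tag{4.3}$$

The same subtraction shows that $B(\lambda)$ preserves $\mathcal U$.

Appendix A shows that, at any fixed $\lambda$, covariants of degree at most $L_N-3$ span all of $\mathcal Q^{G_\lambda}$ and all maps commuting with $G_\lambda$. This gives (b).

### 4.2 The trace relation

Call $G$ *irreducible* if it fixes no nonzero traceless Hermitian matrix. If $G$ is irreducible and $B$ commutes with $G$, then $\operatorname{Tr}B[M]$ is an invariant linear function of $M$. It is therefore proportional to $\operatorname{Tr}M$, and $B$ preserves $\mathfrak h_0$. If instead $G$ fixes a traceless $T\ne0$, the map $M\mapsto\operatorname{Tr}(TM)\mathbf 1$ commutes with $G$ and does not preserve $\mathfrak h_0$.

It follows that

$$\lambda\text{ lies on a protected surface }\mathcal W\times\mathfrak h_0\quad\Longleftrightarrow\quad G_\lambda\text{ is irreducible}. \tag{4.4}$$

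In that case one may take $\mathcal W=\mathcal Q^{G_\lambda}$. Thus $\operatorname{Tr}M=0$, with the other $N^2-1$ mass parameters free, is protected exactly on the union of the spaces $\mathcal Q^G$ with $G$ irreducible.

### 4.3 Yukawa couplings

To include Yukawa matrices $Y$, enlarge $F$ by the fermion-generation rotations, replace $\lambda$ by $(\lambda,Y)$, and give $Y$ degree $\tfrac12$. Provided the beta functions are covariant under the enlarged group, as in Ref. [8], the proof that (a) and (b) are equivalent is unchanged.

For $N=2$ this recovers the three protecting classes of Ref. [8], namely $SO(3)$, CP2 and CP3. They need only be imposed on the dimensionless couplings, so the triplet mass may be nonzero. In the rest of the paper we work in the scalar-gauge sector.

## 5. The largest protected surfaces

**Dimension bound.** *Every irreducible $G$ satisfies*

$$\dim\mathcal Q^G\le\tfrac74N^2. \tag{5.1}$$

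*Equality is possible exactly when $N$ is a power of two, and $G$ is then unique up to a change of basis. For odd $N$, the maximum of $\dim\mathcal Q^G$ is $(N^2+1)/2$. For every even $N$, it is at least $N^2$.*

### 5.1 Proof of the bound

A unitary $u$ has character $|\operatorname{Tr}u|^2$ on $\mathfrak h$. An antiunitary $A$ acts as $M\mapsto XM^TX^\dagger$ and has the real character $\operatorname{Tr}(XX^*)=\operatorname{Tr}A^2$. On the symmetric square these give

$$\chi_{\mathcal Q}(u)=\tfrac12\left(|\operatorname{Tr}u|^4+|\operatorname{Tr}u^2|^2\right),\qquad \chi_{\mathcal Q}(A)=(\operatorname{Tr}A^2)^2. \tag{5.2}$$

Let $G_0$ be the unitary subgroup of $G$. Brackets will denote Haar averages over $G_0$ or over its antiunitary coset. The commutant of $G_0$ in the complex $N\times N$ matrices has dimension $\kappa=\langle|\operatorname{Tr}u|^2\rangle$. Since $|\operatorname{Tr}u|\le N$, we have

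$$\langle|\operatorname{Tr}u|^4\rangle\le\kappa N^2. \tag{5.3}$$

If $G=G_0$, irreducibility gives $\kappa=1$, and averaging Eq. (5.2) gives $\dim\mathcal Q^G\le N^2$.

Otherwise, the matrices commuting with all of $G$ form a real algebra of dimension $\kappa$ whose Hermitian elements are multiples of the identity. Each nonzero element $x$ has $x^\dagger x\propto\mathbf 1$ and so is invertible. The algebra is therefore $\mathbb R$, $\mathbb C$ or $\mathbb H$, which are Wigner's three types [17]. Hence $\kappa\le4$, and

$$\dim\mathcal Q^G=\tfrac14\langle|\operatorname{Tr}u|^4\rangle+\tfrac14\langle|\operatorname{Tr}u^2|^2\rangle+\tfrac12\langle(\operatorname{Tr}A^2)^2\rangle\le\frac{\kappa+3}{4}N^2\le\frac74N^2. \tag{5.4}$$

### 5.2 The surfaces that saturate the bound

Let $N=2^{r+1}$ and write the family space as $\mathbb C^{2^r}\otimes\mathbb C^2$. Let $P$ run over the $4^r=N^2/4$ tensor products of $r$ matrices drawn from $\{1,\sigma_1,\sigma_2,\sigma_3\}$. Take $G$ to be generated by the phases, the matrices $P\otimes1$, and the antiunitary map

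$$J:\ H\mapsto(1\otimes i\sigma_2)H^*. \tag{5.5}$$

A basis of bilinears is

$$S_P=H^\dagger(P\otimes1)H,\qquad T_P^\mu=H^\dagger(P\otimes\sigma^\mu)H,\qquad \mu=1,2,3. \tag{5.6}$$

The unitary generators multiply these by signs that distinguish different $P$. For each $P$, the map $J$ multiplies $S_P$ and $T^\mu_P$ by opposite signs. The only invariant bilinear is $S_1=\operatorname{Tr}K$, so $G$ is irreducible. The protected surface is

$$V=\operatorname{Tr}(MK)+\sum_P\Big[\Lambda^P_{00}\,S_P^2+\Lambda^P_{\mu\nu}\,T_P^\mu T_P^\nu\Big],\qquad \operatorname{Tr}M=0. \tag{5.7}$$

There are $1+6=7$ real couplings for each $P$, which saturates Eq. (5.1). At $r=0$ this is Eq. (1.1). At $r=1$ it is a four-doublet model with 28 quartic couplings and 15 free mass parameters.

To prove uniqueness, suppose that equality holds in Eq. (5.4). Then $\kappa=4$, and every element of $G$ squares to a phase. The quotient $G/U(1)$ is therefore a finite abelian group of exponent two.

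Since $\kappa=4$, the commutant is the algebra of $2\times2$ matrices. Thus $\mathbb C^N=\mathbb C^{N/2}\otimes\mathbb C^2$, with $G_0$ acting irreducibly on the first factor. Elements of $G_0$ commute up to signs, and by Schur's lemma these signs define a nondegenerate symplectic form on $G_0/U(1)$. A symplectic basis gives $r$ mutually commuting pairs of anticommuting involutions. Hence $N/2=2^r$, and in a suitable basis $G_0$ consists of the $P\otimes1$ up to phases.

An antiunitary $A\in G$ acts on the three matrices $1\otimes\sigma^\mu$ as a linear involution. It has no fixed vector, so it acts as $-1$, just as $J$ does. Therefore $AJ^{-1}$ is a unitary acting on the first factor alone. It commutes with every $P$ up to a phase, so it is proportional to some $P$. Hence $J\in G$, and $G$ is the group constructed above.

### 5.3 Other values of N

The clock and shift matrices in dimension $n$ generate an irreducible group with $n^2$ elements modulo phases. All but the identity are traceless.

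For even $N$, let this group act on the first factor of $\mathbb C^{N/2}\otimes\mathbb C^2$, and adjoin $J$. The result is irreducible, because $J$ reverses the Hermitian traceless elements of the commutant. The first term in Eq. (5.4) equals $N^2$, and the other two are nonnegative.

For odd $N$, take $n=N$. Only phases square to phases, so Eq. (5.2) gives $\dim\mathcal Q^G=(N^2+1)/2$. Appendix B proves that no irreducible group gives more. Table I lists the first cases.

| $N$ | 2 | 3 | 4 | 5 | 7 | 8 |
|---|---|---|---|---|---|---|
| $\dim\mathcal Q$ | 10 | 45 | 136 | 325 | 1225 | 2080 |
| $\max\dim\mathcal Q^G$ | 7 | 5 | 28 | 13 | 25 | 112 |

*Table I. The total number of quartic couplings, and the largest number allowed by a symmetry that protects $\operatorname{Tr}M=0$.*

### 5.4 Comparison with GOOFy transformations

A GOOFy transformation acts on the mass matrix as $M\mapsto XMY$ or $M\mapsto XM^TY$, where $X$ and $Y$ are independent invertible matrices. Suppose that $N\ge3$ and that it fixes every traceless $M$. By linearity it fixes the matrix units $E_{ij}$ with $i\ne j$.

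The second form is then impossible. It gives the images of $E_{12}$ and $E_{13}$ the same row space, whereas these two matrices have different row spaces. The first form forces $X$ and $Y$ to be diagonal, with $X_{ii}Y_{jj}=1$ for all $i\neq j$. For $N\ge3$ this makes the map the identity.

No such transformation can therefore forbid $\operatorname{Tr}M$ while allowing all of $\mathfrak h_0$. For $N\ge3$, the surfaces of this section are stable to all orders and have no GOOFy origin.

## 6. Closure at finite loop order

The criterion shows that finitely many loops decide protection. We now show that exponentially many can be needed.

**Late failure.** *For each $k\ge2$, the model with $N=6k+8$ doublets has a surface with nonzero traceless mass matrices, and an integer $D$ with*

$$2^{k+1}+1\le D\le5\cdot2^k-3, \tag{6.1}$$

*such that, in every scheme, the surface is closed through $D-3$ loops and is not closed at $D-2$ loops. The flow also regenerates $\operatorname{Tr}M$.*

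We use two copies of a set of doublets, whose couplings agree up to certain signs. Only a very large diagram can detect these signs.

### 6.1 The charge lattice

One copy contains $3k+4$ doublets, arranged in three chains $a_0,\dots,a_k$, $b_0,\dots,b_k$, $c_0,\dots,c_k$, with one further doublet $y$. We use the same symbols for the unit vectors of $\mathbb Z^{3k+4}$. A monomial in the fields has a charge vector $v$, where $v_i$ is the number of factors $H_i$ minus the number of factors $H_i^\dagger$.

Set $R=2^k$, $\omega_0=0$ and $\omega_r=2^{r-1}$ for $r\ge1$. Define

$$n_a=\sum_rv_{a_r},\qquad q_a=\sum_r\omega_r\,v_{a_r}, \tag{6.2}$$

and similarly for $b$ and $c$, and let $n_y=v_y$. Let $\Lambda$ be the lattice of vectors obeying

$$n_a=n_c=n_b+n_y=0,\qquad q_a\equiv q_b,\quad q_c\equiv q_b+n_y\pmod R. \tag{6.3}$$

These are the selection rules of a group $\Gamma$ of rephasings.

Call $v\in\Lambda$ *short* if its norm $\sum_i|v_i|$ is nonzero and at most four. Split $v$ into an $a$-part, a $c$-part and a $(b,y)$-part. Each part sums to zero, so a short vector has at most two nonzero parts. A part of norm two within a chain has $0<|q|\le R/2$.

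If $n_y\ne0$, then $|n_y|\le2<R$, and either the $a$-part or the $c$-part vanishes. There are thus three types of short vector.

- **Type I:** $n_y=0$. Then $q_a\equiv q_b\equiv q_c$, and all three are $0$ modulo $R$ because one part vanishes. No part can have norm two, so $v$ has norm four and lies in one chain. We define the integer $s(v)=q_a/R$.
- **Type II:** $n_y\neq0$ and the $c$-part vanishes. Then $q_a\equiv-n_y$, so the $a$-part is nonzero. Both nonzero parts have norm two, which gives $n_y=\pm1$ and $q_a=-n_y$. We set $s(v)=0$.
- **Type III:** $n_y\ne0$ and the $a$-part vanishes. Then $q_c\equiv n_y$, so the $c$-part is nonzero, $n_y=\pm1$ and $q_a=0$. We set $s(v)=0$.

In particular, every short vector has norm exactly four, and $s(-v)=-s(v)$.

A *cycle* is a list of short vectors that sums to zero, with repetitions allowed. It is *odd* if $\sum s(v)$ is odd. Let $D$ be the length of the shortest odd cycle.

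In any cycle, summing $q_a$ and $n_y$ gives

$$\sum_{\rm II}n_y=R\sum s(v)=-\sum_{\rm III}n_y. \tag{6.4}$$

An odd cycle therefore contains at least $R$ vectors of each of types II and III, and at least one of type I. Hence $D\ge2R+1$.

To see that odd cycles exist, put $x_r=a_r-a_0$ and use

$$R\,x_1=\sum_{r=1}^{k-1}2^{k-r}(2x_r-x_{r+1})+2x_k. \tag{6.5}$$

The right side is a sum of $R-1$ short vectors. The last has $s=1$ and the others have $s=0$. The same identity holds in the $b$ and $c$ chains, with every $s=0$. The vectors

$$w=a_1-a_0+b_1-y,\qquad w'=y-b_0+c_1-c_0 \tag{6.6}$$

are short and have $s=0$. Subtracting the three chain identities from $R(w+w')$ gives an odd cycle of length $2R+3(R-1)$. This establishes Eq. (6.1).

### 6.2 The surface and its closure

Take two copies, and let $\pi$ exchange each doublet $i$ with its partner $i'$. Write $V_4=\sum_Oz_OO$, where $O$ runs over products of two entries of $K$ and $z_{O^\dagger}=z_O^*$.

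Impose $\Gamma\times\Gamma$ on the quartics. An allowed monomial is either *neutral*, with zero charge vector, or *charged*, with a short charge vector $v$ in one copy. We set $s(O)=0$ in the first case and $s(O)=s(v)$ in the second. The surface $\mathcal S$ is

$$z_{\pi O}=(-1)^{s(O)}z_O,\qquad M_{ii}+M_{i'i'}=0\quad\text{for all }i, \tag{6.7}$$

with the off-diagonal masses arbitrary. These conditions have the same form as Eq. (1.1).

The symmetry $\Gamma\times\Gamma$ is exact for the quartics. Since $\Lambda$ has no vector of norm two, diagonal and off-diagonal masses do not mix at any order.

Consider a term in $\beta^{(\ell)}_O$ with quartic factors $z_{O_1}\cdots z_{O_m}$, where $m\le\ell+1$. By rephasing covariance, the charge vectors of $O_1,\dots,O_m,O^\dagger$ sum to zero. Call the term *odd* if $\sum_js(O_j)-s(O)$ is odd. An odd term yields an odd cycle in one of the copies, so it needs at least $D$ charged monomials in this list. The same reasoning applies to the diagonal masses, whose beta functions have at most $\ell$ quartic factors. Odd terms are therefore absent

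$$\begin{aligned}&\text{for charged couplings when }\ell\le D-3,\\ &\text{for neutral couplings when }\ell\le D-2,\\ &\text{for diagonal masses when }\ell\le D-1.\end{aligned} \tag{6.8}$$

Through $D-3$ loops, the flow of the quartics and diagonal masses thus commutes with the sign change $\tau:z_O\mapsto(-1)^{s(O)}z_O$. It also commutes with $\pi$, and with $M\mapsto-M$. Eq. (6.7) is the fixed locus of the product of these three maps. Hence $\mathcal S$ is closed through $D-3$ loops in every scheme.

### 6.3 The first violation

Choose a point of $\mathcal S$ at which all charged couplings of the first copy are real and positive. The neutral couplings are unrestricted apart from Eq. (6.7), so we may take the potential to be bounded below. For $O$ charged in the first copy, define

$$\Delta_O=\beta_O^{(D-2)}-(-1)^{s(O)}\beta_{\pi O}^{(D-2)}. \tag{6.9}$$

This is twice the sum of the odd terms in $\beta^{(D-2)}_O$. Each such term has exactly $D-1$ charged factors, all in the first copy, and no other couplings. Together with $O^\dagger$, they form a shortest odd cycle.

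We compute in $\overline{\rm MS}$. Field renormalization gives no odd term, since its quartic factors form a cycle of length at most $D-2$. Only one-particle-irreducible (1PI) four-point graphs remain.

*These graphs have no subdivergences.* A charged monomial never contains both $H_i$ and $H_i^\dagger$, so no line begins and ends on the same vertex. A proper subgraph containing all vertices has at least six legs and is not superficially divergent. Any other divergent subgraph has $m$ vertices, with $2\le m\le D-2$, and at most four legs. Its total charge $v$ is then zero or short. Its vertices together with $-v$ form a cycle, and the remaining members of the original cycle together with $v$ form another, with $v$ omitted if it vanishes. Both have length at most $D-1$, and one of them is odd. This contradicts the definition of $D$.

*They all contribute with the same sign.* A logarithmically divergent scalar graph without subdivergences has a simple pole whose residue is a convergent integral of a positive function [18]. At $\ell$ loops it contributes to the beta function with sign $(-1)^{\ell+1}$, times its symmetry factor and its contracted vertex tensors. At our point these tensors have nonnegative entries, including their $SU(2)_L$ indices, and each routing of those indices gives a positive weight.

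*At least one such graph exists.* Take a shortest odd cycle and choose a monomial for each of its vectors. Pair every $H_i$ leg with an $H_i^\dagger$ leg, and delete one vertex from the resulting vacuum graph. If the remainder were disconnected or had a bridge, one of its pieces would have at most two legs. That piece would have zero total charge, and would split the cycle into two shorter ones, one of them odd. The remainder is therefore a 1PI four-point graph with $D-2$ loops.

All nonzero $\Delta_O$ consequently have the same sign, and at least one is nonzero. The surface is not closed at $D-2$ loops.

This conclusion is independent of the scheme. By the counting that led to Eq. (6.8), the terms of degree at most $D-2$ in a redefinition preserve $\mathcal S$. Since the redefinition is the identity at lowest order, they leave the leading component of the flow normal to $\mathcal S$ unchanged. Terms of higher degree change $\beta$ only from $D-1$ loops onward.

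### 6.4 Regeneration of the trace

We restrict to $\Gamma\times\Gamma$-invariant quartics and diagonal masses. At the point chosen above, take $M=m^2\mathbf 1$ on the first copy and $M=-m^2\mathbf 1$ on the second, with $m^2\ne0$.

Let $f=\operatorname{Tr}M$, and let $\mathcal L_\ell$ be differentiation along the $\ell$-loop flow. The part of $d^3f/dt^3$ of degree $D$ in the dimensionless couplings is

$$\sum_{\ell_1+\ell_2+\ell_3=D}\mathcal L_{\ell_3}\mathcal L_{\ell_2}\mathcal L_{\ell_1}f. \tag{6.10}$$

The function $f$ vanishes on $\mathcal S$, and $\mathcal L_\ell$ is tangent to $\mathcal S$ for $\ell\le D-3$. Only the permutations of $(1,1,D-2)$ can contribute.

By Eq. (6.8), the normal part of $\mathcal L_{D-2}$ moves only charged couplings. Neither $f$ nor $\mathcal L_1f$ depends on these, since the one-loop mass diagram closes a line on a single vertex. This leaves only $\mathcal L_{D-2}\mathcal L_1^2f$.

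Charged couplings enter $\mathcal L_1^2f$ through the one-loop bubbles that renormalize neutral couplings. If $z$ and $z'$ denote the charged couplings of the two copies, this contribution is

$$m^2\left[\Phi(z)-\Phi(z')\right],\qquad \Phi(z)=\sum_{O,O'}c_{OO'}\,z_Oz^*_{O'}. \tag{6.11}$$

The sum is over pairs with equal charge vectors, so $\Phi$ is invariant under $\tau$. The one-loop tadpole and bubble have positive coefficients, so $c_{OO'}\ge0$ and $c_{OO}>0$. Every derivative $\partial\Phi/\partial z_O$ is therefore positive at our point, and Eq. (6.10) equals

$$m^2\sum_O\Delta_O\,\frac{\partial\Phi}{\partial z_O}\ne0. \tag{6.12}$$

This completes the proof. For example, $k=2$ gives a 20-doublet surface that passes every check through six loops, and $k=7$ gives a 50-doublet surface that passes through 254 loops. Neither is RG-stable.

## 7. Conclusions

We have extended the all-orders analysis of Eq. (1.1) to any number of doublets and proved its converse. A linear surface is protected exactly when the stabilizers of its dimensionless couplings forbid every term that would lead away from it. For $\operatorname{Tr}M=0$, this means that the quartic symmetry is irreducible. Such a symmetry allows at most $7N^2/4$ quartic couplings. The 2HDM surface belongs to the unique family, Eq. (5.7), that attains this number, and its members with $N\ge4$ lie outside the GOOFy construction.

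Explicit beta functions are a much weaker guide. Let $\ell(N)$ be the smallest loop order such that closure through $\ell(N)$ loops, in every scheme, guarantees that a surface is protected. For $N=6k+8$ with $k\ge2$, Sections 4 and 6 give

$$2^{(N-2)/6}-1\ \le\ \ell(N)\ \le\ 3N^4\,64^{N^2}. \tag{7.1}$$

No fixed number of loops, and no number polynomial in $N$, suffices in general.

We have not determined the true growth rate within Eq. (7.1), or the exact maximum of $\dim\mathcal Q^G$ when $N$ is even and not a power of two. Our necessity statement concerns closure in every scheme, and does not exclude an all-orders cancellation peculiar to one scheme. The failure found in Section 6 holds in each scheme separately.

## Appendix A. Values and degrees of covariants

Let $T$ be $\mathcal Q$ or $\operatorname{End}\mathfrak h$. We first recall the standard fact that the values at $\lambda$ of polynomial covariants $\mathcal Q\to T$ fill $T^{G_\lambda}$.

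These values form a linear subspace of $T^{G_\lambda}$. Given $\theta\in T^{G_\lambda}$, the rule $x\lambda\mapsto x\theta$, for $x\in F$, defines a continuous covariant map on the compact orbit of $\lambda$. Approximate it uniformly by a polynomial and average over $F$. This gives a polynomial covariant whose value at $\lambda$ is arbitrarily close to $\theta$. A linear subspace of $T$ is closed, so it contains $\theta$. The homogeneous parts of a covariant are again covariant. This argument applies to any compact spurion group, including that of Section 4.3.

To bound the degrees we use Derksen's theorem [19]. Let a reductive group of dimension $m$ be defined in $\mathbb C^t$ by polynomials of degree at most $h$. Let it act on a vector space $Z$ with finite kernel, through matrices whose entries are polynomials of degree at most $a$. Then the invariants are generated in degree at most

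$$\max\left\{2,\ \tfrac38\dim Z\,\big(h^{t-m}a^m\big)^2\right\}. \tag{A1}$$

Realize $GL_N(\mathbb C)$ as the pairs of matrices whose product is the identity. Then $t=2N^2$, $m=N^2$ and $h=2$. Let $Z$ be the complexification of $\mathcal Q\oplus\mathcal Q\oplus\operatorname{End}\mathfrak h$, with a summand $\mathbb C^N$ added to make the action faithful. Then $a=4$ and $\dim Z\le3N^4$.

Setting the last summand to zero and taking real and imaginary parts, we obtain generators of the real $U(N)$ invariants of degree at most

$$d_0=\tfrac98N^4\,64^{N^2}. \tag{A2}$$

They may be chosen homogeneous in each summand, and even or odd under CP.

A covariant with values in $T$ is equivalent to an invariant that is polynomial in $\lambda$ and linear in an auxiliary variable $\xi\in T$. Such an invariant is a sum of CP-even products. Each product contains one generator linear in $\xi$, multiplied by generators that depend only on $\lambda$.

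At fixed $\lambda$, each product is a numerical multiple of either an even generator linear in $\xi$, or an odd one times a single odd generator in $\lambda$. Both are $F$-invariant. Covariants of degree at most $2d_0\le L_N-3$ therefore span $T^{G_\lambda}$.

## Appendix B. Character theory for odd N

In Section 5.1, the case $\kappa=2$ splits $\mathbb C^N$ into two subspaces exchanged by the antiunitary elements, and the case $\kappa=4$ gives a tensor factor $\mathbb C^2$. Both require even $N$. For odd $N$, the group $G_0$ is thus irreducible, and it suffices to bound $\dim\mathcal Q^{G_0}$.

Decompose the complexification of $\mathfrak h$ into irreducible representations $\rho$ of $G_0$. Denote their dimensions by $d_\rho$, their multiplicities by $n_\rho$, and their Frobenius–Schur indicators by $\nu_\rho\in\{0,\pm1\}$. Character orthogonality and Eq. (5.2) give

$$N^2=\sum_\rho n_\rho d_\rho,\qquad 2\dim\mathcal Q^{G_0}=\sum_\rho n_\rho(n_\rho+\nu_\rho). \tag{B1}$$

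The trivial representation occurs once, so

$$N^2+1-2\dim\mathcal Q^{G_0}=\sum_{\rho\neq\mathbf 1}n_\rho\,(d_\rho-n_\rho-\nu_\rho). \tag{B2}$$

We also have $n_\rho=\langle|\operatorname{Tr}u|^2\,\overline{\chi_\rho(u)}\rangle\le d_\rho$. A negative term in Eq. (B2) would therefore require $n_\rho=d_\rho$ and $\nu_\rho=1$.

Suppose that such a $\rho$ exists. The equality $n_\rho=d_\rho$ forces $\chi_\rho(u)=d_\rho$ wherever $\operatorname{Tr}u\ne0$. Hence $\operatorname{Tr}u$ vanishes outside the kernel $G_1$ of $\rho$. This kernel contains a neighborhood of the identity, so it has finite index, and the average of $|\operatorname{Tr}u|^2$ over $G_1$ equals $[G_0:G_1]$.

By Clifford's theorem [20], $\mathbb C^N$ restricts to $G_1$ as $j$ inequivalent irreducible representations of equal dimension, each with the same multiplicity $e$. The same average is then $e^2j$, and $ej$ divides $N$. The index $[G_0:G_1]=e^2j$ is therefore odd.

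A group of odd order has no nontrivial irreducible representation with a real character [20]. This contradicts $\nu_\rho=1$. Every term in Eq. (B2) is thus nonnegative, and $\dim\mathcal Q^G\le(N^2+1)/2$.
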